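\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Kb}{\mathsf{K}^b(\mathcal{C})}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

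\begin{document}

\title[$n$-extension closed subcategories]{A short proof that $n$-extension
closed subcategories are $n$-exangulated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-exangulated category, $n$-extension closed, homotopy category}

\begin{abstract}
Let $n\geq 1$. Klapproth proved that restricting the structure of an
$n$-exangulated category to an $n$-extension closed additive subcategory gives
an $n$-exangulated category. We give a short proof, which is the same for all
$n$ and does not use the Obscure Axiom. Its main step is to rotate one triangle
in the bounded homotopy category.
\end{abstract}

\maketitle

\section*{Introduction}

The $n$-exangulated categories of Herschend, Liu and Nakaoka \cite{HLN21} are a
common framework for $n$-exact and $(n+2)$-angulated categories. For $n=1$ they
are the extriangulated categories of Nakaoka and Palu, and an extension closed
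subcategory of such a category is again extriangulated
\cite[Remark 2.18]{NP19}. The only point to check is that inflations, and dually
deflations, compose in the subcategory. This is easy, because the cone of a
composite of two inflations is an extension of their cones.

For $n\geq 2$ an inflation no longer determines the other terms of a conflation,
and this argument does not apply as it stands. In the Krull--Schmidt case one
can work with minimal conflations. This was done for $(n+2)$-angulated
categories by Klapproth \cite{Kla21} and Zhou \cite{Zho21}, and for
$n$-exangulated categories by He--Zhou \cite[Theorem 1.1]{HZ21}. The general
result is due to Klapproth \cite[Theorem 3.3]{Kla22}.

\begin{introtheorem}[See Theorem \ref{thm:main}]\label{thm:A}
Let $n\geq 1$ and let $\cA$ be an $n$-extension closed additive subcategory of
an $n$-exangulated category $(\cC,\EE,\fs)$. Then the restrictions of $\EE$ and
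$\fs$ make $\cA$ an $n$-exangulated category, and the inclusion $\cA\to\cC$ is a
fully faithful $n$-exangulated functor.
\end{introtheorem}

The proof in \cite{Kla22}, which is the only one we know in this generality,
quotes \cite{NP19} for $n=1$ and has two parts for $n\geq2$. One part shows that
the extension attached to a composite $gf$ of inflations factors through an
object of $\cA$, so that some morphism of the form $tgf$ is an inflation in $\cA$
\cite[Lemmas 3.1 and 3.2]{Kla22}. The other part removes $t$ by means of a
relative Obscure Axiom, which rests on an explicit biproduct decomposition
\cite[Lemma 2.1, Proposition 2.4 and Calculation A.1]{Kla22}.

We show that both parts can be dispensed with. The argument for $n=1$ works for
all $n$ if the cone of an inflation is replaced by the \emph{tail}
$X_2\to\dots\to X_{n+1}$ of a conflation $X_\bullet$, viewed in the bounded
homotopy category $\Kb$. The tail is determined by the inflation up to
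isomorphism in $\Kb$, and it can be exchanged for any isomorphic complex in the
same degrees (Lemmas \ref{lem:unique} and \ref{lem:replace}). The tail for $gf$
is an extension in $\Kb$ of two complexes with terms in $\cA$, so it can be
chosen with terms in $\cA$ too (Lemma \ref{lem:comp}).

The two auxiliary conflations $M_\bullet$ and $N_\bullet$ in the proof of Lemma
\ref{lem:comp} are taken from \cite[Lemmas 2.3 and 3.1]{Kla22}, and $M_\bullet$
already occurs in \cite{HZ21}. Lemma \ref{lem:unique} is an analogue of the
uniqueness of $n$-cokernels up to homotopy in Jasso \cite[Section 2]{Jas16}.
What is new is the use of the triangle \eqref{eq:triangle}. Besides the axioms
and standard facts on $\Kb$, we need only two general properties of conflations
from \cite{HLN21}, stated as Propositions \ref{prop:cone} and
\ref{prop:invariance}. No result of \cite{Kla22} is used.

\section{Conventions and notation}

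Let $\cC$ be an additive category. An \emph{additive subcategory} of $\cC$ is a
full subcategory which contains $0$ and is closed under isomorphisms and finite
direct sums. It need not be closed under direct summands.

All complexes are bounded and have differentials $d^U_i\colon U_i\to U_{i+1}$.
We write $U_{\geq k}$ for the subcomplex of $U_\bullet$ formed by the terms of
degree at least $k$, which keep their degrees. A chain map
$u_\bullet\colon U_\bullet\to V_\bullet$ restricts to
$u_{\geq k}\colon U_{\geq k}\to V_{\geq k}$. Its cone is given by
\[
\Cone(u_\bullet)_i=U_{i+1}\oplus V_i,\qquad
d_i=\mat{-d^U_{i+1}&0\\ u_{i+1}&d^V_i}.
\]
The homotopy category $\Kb$ is triangulated, with $U[1]_i=U_{i+1}$. We use two
standard facts about it.
\begin{itemize}
\item[(K1)] If $u_i$ is invertible for all $i<k$, then $u_\bullet$ is a homotopy
equivalence if and only if $u_{\geq k}$ is one. (Apply two out of three to the
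triangles $U_{\geq k}\to U_\bullet\to U_\bullet/U_{\geq k}\to U_{\geq k}[1]$ for
$U_\bullet$ and $V_\bullet$.)
\item[(K2)] If $\cC(Q,U_\bullet)$ is acyclic for all $Q\in\cC$, then $U_\bullet$
is contractible. (The objects of $\cC$ generate $\Kb$ under shifts and cones.)
\end{itemize}

Now let $(\cC,\EE,\fs)$ be $n$-exangulated in the sense of
\cite[Definition 2.32]{HLN21}. Thus $\EE$ is a biadditive functor, and $\fs$
assigns to each $\delta\in\EE(C,A)$ a homotopy class, relative to the end terms,
of complexes $X_\bullet$ in degrees $0,\dots,n+1$ with $X_0=A$ and $X_{n+1}=C$.
For $X_\bullet$ in this class, $\langle X_\bullet,\delta\rangle$ is
\emph{$\fs$-distinguished}, $X_\bullet$ is an \emph{$\fs$-conflation}, $d^X_0$ is
an \emph{$\fs$-inflation} and $d^X_n$ is an \emph{$\fs$-deflation}. The axioms
are (R0), (R1), (R2), (EA1), (EA2) and (EA2${}^\op$), and they are self-dual. We
spell out the parts that enter our arguments.
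\begin{itemize}
\item[(R1)] If $\langle X_\bullet,\delta\rangle$ is $\fs$-distinguished, then
$(d^X_0)_*\delta=0$ and $(d^X_n)^*\delta=0$, and for all $Q\in\cC$ the sequence
\[
\cC(Q,X_0)\to\dots\to\cC(Q,X_{n+1})\xrightarrow{c\,\mapsto\,c^*\delta}\EE(Q,X_0)
\]
is exact.
\item[(EA1)] Composites of $\fs$-inflations are $\fs$-inflations, and likewise
for $\fs$-deflations.
\item[(EA2${}^\op$)] If $\langle Z_\bullet,\gamma\rangle$ and
$\langle V_\bullet,a_*\gamma\rangle$ are $\fs$-distinguished, where
$a\colon Z_0\to V_0$, then $(a,\id)$ lifts to a chain map
$Z_\bullet\to V_\bullet$ whose mapping cocone
\[
Z_0\xrightarrow{\mat{d^Z_0\\ a}}Z_1\oplus V_0\to\dots\to
Z_n\oplus V_{n-1}\to V_n
\]
is an $\fs$-conflation.
\end{itemize}

\begin{proposition}[{\cite[Proposition 3.6(2)]{HLN21}}]\label{prop:cone}
Let $X_\bullet$ and $Y_\bullet$ be $\fs$-conflations with $X_0=Y_0$, and let
$b\colon X_1\to Y_1$ satisfy $bd^X_0=d^Y_0$. Then there is a chain map
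$\phi_\bullet\colon X_\bullet\to Y_\bullet$ with $\phi_0=\id$ and $\phi_1=b$
such that
\[
\Cone(\phi_{\geq1})\colon\quad
X_1\xrightarrow{\mat{-d^X_1\\ b}}X_2\oplus Y_1\to\dots\to
X_{n+1}\oplus Y_n\to Y_{n+1}
\]
is an $\fs$-conflation.
\end{proposition}

\begin{proposition}[{Dual of \cite[Proposition 2.25]{HLN21}}]
\label{prop:invariance}
Let $\langle Y_\bullet,\rho\rangle$ be $\fs$-distinguished, let $W_\bullet$ be a
complex in degrees $0,\dots,n+1$ with $W_0=Y_0$, and let
$u_\bullet\colon Y_\bullet\to W_\bullet$ be a homotopy equivalence with
$u_0=\id$. If $\omega\in\EE(W_{n+1},W_0)$ satisfies
\[
(d^W_0)_*\omega=0,\qquad (d^W_n)^*\omega=0,\qquad u_{n+1}^*\omega=\rho,
\]
then $\langle W_\bullet,\omega\rangle$ is $\fs$-distinguished.
\end{proposition}

\begin{setup}\label{setup}
From now on $n\geq1$ is arbitrary, $(\cC,\EE,\fs)$ is $n$-exangulated and
$\cA\subseteq\cC$ is an additive subcategory which is \emph{$n$-extension
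closed}. This means that for all $A,C\in\cA$ and $\delta\in\EE(C,A)$ there is an
$\fs$-distinguished $\langle X_\bullet,\delta\rangle$ with all terms in $\cA$.
Let $\ft(\delta)$ be the homotopy class of such an $X_\bullet$, taken in $\cA$,
and let $\FF$ be the restriction of $\EE$ to $\cA^\op\times\cA$.
\end{setup}

\begin{remark}[{Compare \cite[Proposition 4.2]{HLN22}}]\label{rem:formal}
As $\cA$ is full, it contains all chain maps and homotopies between complexes
with terms in $\cA$. So $\ft$ is well-defined, and
$\langle X_\bullet,\delta\rangle$ is $\ft$-distinguished exactly when it is
$\fs$-distinguished and has its terms in $\cA$. Therefore (R0), (R1) and (R2)
pass to $(\cA,\FF,\ft)$. So do (EA2) and (EA2${}^\op$), because mapping cones and
cocones are built from finite direct sums. Only (EA1) remains to be shown.
\end{remark}

\section{Tails of conflations}

The subcategory $\cA$ plays no role in this section.

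\begin{definition}
The \emph{tail} of an $\fs$-conflation $X_\bullet$ is the complex $X_{\geq2}$.
\end{definition}

We first show that an inflation determines its tail in $\Kb$.

\begin{lemma}\label{lem:unique}
Let $X_\bullet$ and $Y_\bullet$ be $\fs$-conflations with $X_0=Y_0$ and
$bd^X_0=d^Y_0$ for an isomorphism $b\colon X_1\to Y_1$. Then
$X_{\geq2}\cong Y_{\geq2}$ in $\Kb$.
\end{lemma}

\begin{proof}
Take $\phi_\bullet$ as in Proposition \ref{prop:cone}, and let
$M_\bullet=\Cone(\phi_{\geq1})$ realise the extension $\mu$. Since $b$ is
invertible, $d^M_0$ is a split monomorphism, so $(d^M_0)_*\mu=0$ forces $\mu=0$.
Hence $\cC(Q,M_\bullet)$ is acyclic for all $Q\in\cC$: in degree $0$ because
$d^M_0$ is monic, and in degrees $1,\dots,n+1$ by (R1). By (K2) the complex
$M_\bullet$ is contractible, so $\phi_{\geq1}$ is a homotopy equivalence. As
$\phi_1=b$ is invertible, $\phi_{\geq2}$ is one too by (K1).
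\end{proof}

Conversely, every complex of the right shape in this isomorphism class is a tail.

\begin{lemma}\label{lem:replace}
Let $Y_\bullet$ be an $\fs$-conflation and let $T_\bullet$ be a complex in
degrees $2,\dots,n+1$ with $Y_{\geq2}\cong T_\bullet$ in $\Kb$. Then there is an
$\fs$-conflation $W_\bullet$ with $d^W_0=d^Y_0$ and $W_{\geq2}=T_\bullet$.
\end{lemma}

\begin{proof}
Choose a homotopy equivalence $e_\bullet\colon Y_{\geq2}\to T_\bullet$ and form
the complex
\[
W_\bullet\colon\quad
Y_0\xrightarrow{d^Y_0}Y_1\xrightarrow{e_2d^Y_1}T_2\to\dots\to T_{n+1}.
\]
By (K1) the chain map
$u_\bullet=(\id,\id,e_2,\dots,e_{n+1})\colon Y_\bullet\to W_\bullet$ has a
homotopy inverse $v_\bullet$. Let $Y_\bullet$ realise $\rho$ and put
$\omega=v_{n+1}^*\rho$. Then
\[
(d^W_0)_*\omega=v_{n+1}^*(d^Y_0)_*\rho=0
\qquad\text{and}\qquad
(d^W_n)^*\omega=v_n^*(d^Y_n)^*\rho=0.
\]
Also $u_{n+1}^*\omega=\rho$, because $\id-v_{n+1}u_{n+1}$ factors through
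$d^Y_n$. So $\langle W_\bullet,\omega\rangle$ is $\fs$-distinguished by
Proposition \ref{prop:invariance}.
\end{proof}

\section{Inheritance of the \texorpdfstring{$n$}{n}-exangulated structure}

We keep Setup \ref{setup}. By Remark \ref{rem:formal}, the $\ft$-conflations are
the $\fs$-conflations with terms in $\cA$.

\begin{lemma}\label{lem:comp}
The composite of $\ft$-inflations $f\colon A\to B$ and $g\colon B\to C$ is a
$\ft$-inflation.
\end{lemma}

\begin{proof}
Choose $\ft$-conflations $X_\bullet$ and $Z_\bullet$ with $d^X_0=f$ and
$d^Z_0=g$. By (EA1) in $\cC$ there is an $\fs$-conflation $Y_\bullet$ with
$d^Y_0=gf$. Proposition \ref{prop:cone} with $b=g$ gives a chain map
$\phi_\bullet\colon X_\bullet\to Y_\bullet$ and an $\fs$-conflation
$M_\bullet=\Cone(\phi_{\geq1})$. By the formula for cones, the tail of
$M_\bullet$ is the cone of the restriction $X_{\geq3}\to Y_{\geq2}$ of
$\phi_\bullet$. So $\Kb$ contains a triangle
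\begin{equation}\label{eq:triangle}
X_{\geq3}\to Y_{\geq2}\to M_{\geq2}\to X_{\geq3}[1].
\end{equation}

Let $Z_\bullet$ realise $\gamma$. As $\cA$ is $n$-extension closed,
$(d^X_1)_*\gamma\in\EE(Z_{n+1},X_2)$ is realised by a $\ft$-conflation
$V_\bullet$. Axiom (EA2${}^\op$) with $a=d^X_1$ gives an $\fs$-conflation
$N_\bullet$ whose terms are direct sums of terms of $Z_\bullet$ and $V_\bullet$,
and hence lie in $\cA$. The inflations
\[
d^N_0=\mat{g\\ d^X_1}\qquad\text{and}\qquad d^M_0=\mat{-d^X_1\\ g}
\]
differ by the isomorphism
$\mat{0&-\id\\ \id&0}\colon C\oplus X_2\to X_2\oplus C$. Thus
$N_{\geq2}\cong M_{\geq2}$ in $\Kb$ by Lemma \ref{lem:unique}.

Replace $M_{\geq2}$ by $N_{\geq2}$ in \eqref{eq:triangle} and rotate. This shows
that $Y_{\geq2}$ is isomorphic in $\Kb$ to the cone $T_\bullet$ of a chain map
$N_{\geq2}[-1]\to X_{\geq3}$. We have $T_i=(N_{\geq2})_i\oplus(X_{\geq3})_i$, so
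$T_\bullet$ lives in degrees $2,\dots,n+1$ and has its terms in $\cA$. Lemma
\ref{lem:replace} now gives an $\fs$-conflation
\[
A\xrightarrow{gf}C\to T_2\to\dots\to T_{n+1}
\]
with all terms in $\cA$. Hence $gf$ is a $\ft$-inflation.
\end{proof}

We can now deduce Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
In the situation of Setup \ref{setup}, the triple $(\cA,\FF,\ft)$ is an
$n$-exangulated category. The inclusion $\mathscr{I}\colon\cA\to\cC$, together
with the identity transformation
$\FF(-,-)\Rightarrow\EE(\mathscr{I}-,\mathscr{I}-)$, is a fully faithful
$n$-exangulated functor $(\cA,\FF,\ft)\to(\cC,\EE,\fs)$.
\end{theorem}

\begin{proof}
Axiom (EA1) is Lemma \ref{lem:comp} together with the same lemma for
$\cA^\op\subseteq\cC^\op$. The other axioms hold by Remark \ref{rem:formal}. The
inclusion is additive and fully faithful, and it is $n$-exangulated because every
$\ft$-distinguished $\langle X_\bullet,\delta\rangle$ is $\fs$-distinguished.
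\end{proof}

\begin{remark}
For $n=1$ we have $X_{\geq3}=0$ and $N_2=V_1$ in the proof of Lemma
\ref{lem:comp}. The proof then says that the cone $Y_2$ of $gf$ is isomorphic to
the middle term of a conflation $X_2\to V_1\to Z_2$. This is the usual argument
for extriangulated categories.
\end{remark}

\end{document}
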